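\documentclass[12pt]{amsart}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\DD}{{\mathcal D}}

\begin{document}

\title{Monodromy of slowness surfaces and Green's functions in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the fundamental solution of a homogeneous hyperbolic system with
constant coefficients in three space dimensions is expressible by quadratures
if and only if every irreducible component of its slowness surface is a plane,
a cone or a quadric. Arbitrary multiple characteristics are allowed. In
particular, the dynamic Green's tensor of an elastic medium has a closed form
exactly when the slowness surface consists of three ellipsoids, and the
fundamental solution of Maxwell's equations in a biaxial crystal has none. The
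same condition is necessary for the time-harmonic Green's function.
\end{abstract}

\maketitle

\section{Introduction}

The response of an isotropic elastic solid to a point impulse is given by an
elementary formula of Stokes. For an anisotropic medium, the theory of Herglotz
and Petrovsky [P], [ABG] gives it as an Abelian integral over a plane section
of the {\em slowness surface}, the plane depending on the point and the moment
of observation.

These integrals, and their time-harmonic analogues, have been evaluated for many
special media. Among them are elastic solids with ellipsoidal slowness surfaces
[BCN], [Va], uniaxial crystals, and various bianisotropic media whose
``Helmholtz determinant'' factorizes [W], [LO]; see also [OW]. In these examples
the characteristic polynomial splits into factors of degree at most two. For a
biaxial crystal it does not split, and the integrals are computed numerically
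[BQ]. Which media have a Green's function in closed form?

As far as I know, no general criterion was available. The failure of a
particular method of integration decides nothing: a conclusion drawn in this way
has recently been refuted in [LM]. The closest impossibility theorem known to me
is that of Head [H]. It concerns the {\em static} problem, whose Green's tensor
is always algebraic [F], and says that the sextic equation involved is in
general not solvable by radicals.

We understand ``closed form'' in the wide sense of Liouville: one may solve
algebraic equations, exponentiate and take indefinite integrals, and use
different formulas in different domains (\S\ 3.3). For the time-dependent
problem we obtain a complete answer. The fundamental solution is expressible by
quadratures if and only if all irreducible components of the complex slowness
surface are planes, cones or quadrics, see Theorem 1 in \S\ 5.1. For elastic
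solids and non-dispersive dielectrics this means that the surface is a union of
ellipsoids, and then the fundamental solution is even piecewise algebraic
(\S\ 5.2).

For the time-harmonic problem we obtain a necessary condition, valid for any
system with constant complex coefficients in three variables: each component of
the characteristic surface must be ruled or a Steiner surface (Theorem 2). For
the media just mentioned it follows that the factorization of the Helmholtz
determinant is indispensable.

The obstruction is a pair of vanishing cycles with non-zero intersection index.
Orbits of vanishing cycles were used by Vassiliev to prove that potentials and
volume functions are not algebraic [V 98], [V 02]. Shan [Sh] combined this
obstruction with Deligne's semisimplicity theorem in his solution of Arnold's
problem on integrable convex bodies, and we use Deligne's theorem in the same
way in \S\ 2.2.

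Slowness surfaces are usually singular, and their real Petrovsky cycles are hard
to follow. In the proofs of necessity we avoid these cycles. Instead we transfer
the linear differential equations satisfied by the Green's function to the
integrals over {\em all} vanishing cycles, see \S\ 4.2 and \S\ 6.

\section{Vanishing cycles of plane sections of a singular surface}

\subsection{Picard--Lefschetz formula}

Let $\xi=(\tau,\eta)$, $\eta\in\C^3$, be homogeneous coordinates in $\C P^3$, and
$y=\eta/\tau$ the coordinates in the chart $\C^3=\{\tau\ne0\}$. A point
$x=(t,z)\in\C\times\C^3$, $x\ne0$, defines the plane
$$H_x=\{x\cdot\xi\equiv t\tau+z\cdot\eta=0\}.$$

{\bf Definition 1.} An irreducible surface in $\C P^3$ is {\it ruled} if it is
covered by lines. It is a {\it Steiner surface} if it is a quartic, and is the
birational image of $\C P^2$ under a morphism given by four quadratic forms.
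\medskip

Until the end of \S\ 2, $Y\subset\C P^3$ is an irreducible surface which is not
ruled; its singularities are arbitrary. By the biduality theorem, its dual
variety $Y^\vee$ is a surface, and a generic plane of $Y^\vee$ touches the smooth
part of $Y$ at a single point, with non-degenerate tangency.

Let $Y^\circ$ be the smooth part of $Y\cap\C^3$. Choose a resolution
$\pi:S\to Y$ which is an isomorphism over $Y^\circ$ and for which
$D=S\setminus Y^\circ$ is a curve. Set $C_x=\pi^*H_x$ and
$C^\circ_x=C_x\setminus D$. There is a non-empty Zariski open set
$U\subset\C^4$ over which $C_x$ is smooth, connected and transversal to $D$. The
pairs $(C_x,C_x^\circ)$ form a locally trivial bundle over $U$. Shrinking $U$, we
assume also that $(t,z)\mapsto z$ is a locally trivial fibration of $U$ over a
Zariski open set in $\C^3$, whose fibres are punctured lines.
\medskip

{\bf Lemma 1.} {\it If $H_{x_0}$ is a generic plane of $Y^\vee$, then $C_{x_0}$ has
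an ordinary double point at the point of tangency $y_0\in Y^\circ$, is smooth
elsewhere, and is transversal to $D$.}
\medskip

Indeed, only the points of $D$ need attention. If $C_x$ is singular or not
transversal to $D$ at such a point, then $H_x$ passes through one of finitely
many fixed points, or belongs to the dual variety of a curve in $\pi(D)$. By
biduality, none of these families of planes contains $Y^\vee$.
\medskip

Fix such an $x_0=(t_0,z_0)$. Since $Y$ is not the plane at infinity, $Y^\vee$ is
not a cone with vertex $(1,0)$; hence we may assume that $z_0$ lies in the base
of our fibration. For a small $\varepsilon$ take $x=(t_0+\varepsilon,z_0)$ as the
base point of $U$. Let $\delta\in H_1(C_x^\circ)$ be the cycle vanishing at $y_0$.
The circle $|t-t_0|=\varepsilon$, $z=z_0$, acts on $H_1(C^\circ_x)$ and on
$H_1(C_x)$ by the Picard--Lefschetz formula
\begin{equation}\label{pl}
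T_\delta(c)=c-\langle c,\delta\rangle\,\delta ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the skew-symmetric intersection index.

Denote by $\Delta$ the orbit of $\delta$ under $\pi_1(U)$. The image in $\pi_1(U)$
of the fundamental group of a fibre is a normal subgroup. Therefore {\em for
every $\delta'\in\Delta$ the operator $T_{\delta'}$ is realized by a loop along
which $z$ is constant}.

\subsection{Surfaces whose vanishing cycles are pairwise orthogonal}

\

{\bf Proposition 1.} {\it If $\langle\delta,\delta'\rangle=0$ for all
$\delta'\in\Delta$, then $Y$ is a Steiner surface.}
\medskip

The first step of the proof is as in [Sh]. The rest is the classical
Kronecker--Castelnuovo theorem [C], cf. also [Z] for smooth surfaces; we include
the short argument.
\medskip

{\it Proof.} The image of $\Delta$ spans an invariant isotropic subspace
$W\subset H_1(C_x,\Q)$. The monodromy representation of a smooth projective
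family over a smooth algebraic base is semisimple ([D 71], Theorem 4.2.6), so
$W$ has an invariant complement $W'$. For $c\in W'$ we have
$\langle c,\delta\rangle\delta=c-T_\delta c\in W\cap W'=0$. If $\delta$ were
non-zero in $H_1(C_x,\Q)$, it would be orthogonal to both $W$ and $W'$, contrary
to Poincar\'e duality.

Thus the vanishing circle separates $C_x$. By Lemma 1, $C_{x_0}=C_1+C_2$, where
$C_1,C_2$ are smooth irreducible curves meeting transversally at $y_0$ only. The
degree of $\pi(C_i)$ is $(C_1+C_2)\cdot C_i=C_i^2+1$. No line of $Y$ passes
through the generic point $y_0$, so $C_i^2\ge1$. By the Hodge index theorem,
$C_1^2\,C_2^2\le(C_1\cdot C_2)^2=1$. Hence $C_1^2=C_2^2=1$, the curves $C_1,C_2$
are numerically equivalent, and their images are conics.

A surface containing a smooth rational curve $C_1$ with $C_1^2=1$ is rational,
and $|C_1|$ defines a birational morphism of it onto $\C P^2$ (see [BHPV],
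V.4.3). On a rational surface numerical and linear equivalence agree, so
$C_x\sim2C_1$. Thus $\pi$ factors through a morphism of $\C P^2$ given by
quadratic forms, and $\deg Y=4$.

\section{Green's functions and the Herglotz--Petrovsky formula}

\subsection{Hyperbolic systems}

A homogeneous polynomial $P(\tau,\eta)$ is {\it hyperbolic} if $P(1,0)\ne0$ and
all its roots in $\tau$ are real for real $\eta$. Multiple roots are allowed. The
irreducible complex factors of $P$ are then hyperbolic, and real up to constant
multiples. Let $\Gamma$ be the component of $\{P\ne0\}\subset\R^4$ containing
$(1,0)$.
\medskip

{\bf Proposition 2} (see [ABG], \S\ 3). {\it Let $Y$ be an irreducible component
of the surface $\{P=0\}\subset\C P^3$, and $v\in\Gamma$. Every real line through
$v$ meets $Y$ at real points only. No tangent plane at a smooth real point of $Y$
contains $v$.}
\medskip

{\bf Lemma 2.} {\it If such a component $Y$ is ruled or is a Steiner surface,
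then it is a plane, a cone or a quadric.}
\medskip

{\it Proof.} Suppose that $Y$ is ruled, but is not a plane, a cone or a quadric.
Then exactly one line of $Y$ passes through a generic point, and these lines
form an irreducible curve $B$ in the Grassmannian. Pairwise intersecting lines
are coplanar or concurrent, so $B$ contains three pairwise skew lines. Their
common transversals sweep out a quadric; choose $v\in\Gamma$ outside it.

Projection from $v$ sends $B$ to an irreducible curve $B_v$ in the dual plane. It
is not a line, since no line through $v$ meets all lines of $B$. The real line
through a non-real point of $B_v$, and all real lines close to it, meet $B_v$ at
non-real points. Hence there is an open set of real lines through $v$, each of
which meets a non-real line $l\in B$. By Proposition 2 the point of intersection
is real, so it lies on two different lines $l,\bar l$ of $Y$. This is impossible
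for a generic line through $v$.

Now let $Y$ be a Steiner surface which is not ruled. The plane $H_x$ pulls back
to a conic $q_x$ in $\C P^2$, where $q_x$ is linear in $x$. The cubic form
$\det q_x$ is non-zero by Bertini's theorem and vanishes on $Y^\vee$. By biduality
$Y^\vee$ is neither a plane nor a quadric, so it is a real cubic. Therefore the
pencil of planes through a generic real line meeting $\Gamma$ contains a real
plane which is generic in $Y^\vee$. Its point of tangency is smooth and unique,
hence real. This contradicts Proposition 2.
\medskip

{\bf Definition 2.} A {\it homogeneous hyperbolic system} of order $\mu\ge1$ is
an operator $A(\partial_t,\partial_z)$, where $A(\xi)$ is a square matrix of
homogeneous polynomials of degree $\mu$ and $P=\det A$ is hyperbolic. Its {\it
slowness surface} is $Z=\{P=0\}\subset\C P^3$. Its {\it fundamental solution} is
the unique matrix distribution $E$ on $\R^4$, supported in $\{t\ge0\}$, such that
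$A(\partial)E$ is the Dirac measure at $0$ times the unit matrix.
\medskip

The distribution $E$ is homogeneous and is supported in the cone dual to
$\Gamma$. Its Laplace transform is
\begin{equation}\label{lap}
\int E(x)\,e^{-x\cdot\xi}\,dx=A(\xi)^{-1},\qquad {\rm Re}\,\xi\in\Gamma .
\end{equation}
Put $m=\deg P$. By Cramer's rule, the entries of $E$ are linear combinations of
the derivatives of order $m-\mu$ of the fundamental solution $E_P$ of
$P(\partial)$.
\medskip

{\bf Theorem} (Herglotz, Petrovsky, Leray; see [ABG], Theorem 7.16). {\it Outside
an algebraic hypersurface in $\R^4$ the function $E_P$ is analytic, and for
$|\nu|>m-4$
\begin{equation}\label{hp}
\partial^\nu E_P(x)={\rm const}\int_{\Sigma(x)}
\frac{\xi^\nu\,\Omega}{P(\xi)\,(x\cdot\xi)^{|\nu|+4-m}} .
\end{equation}
Here $\Omega$ is the contraction of the volume form of $\C^4$ with the Euler
field, and $\Sigma(x)$ is the Leray tube around a $2$-cycle in $H_x\setminus Z$
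whose homology class is locally constant in $x$.}

\subsection{Stationary systems}

A tempered distribution is {\it holonomic} if it generates a holonomic module
over the Weyl algebra of differential operators with polynomial coefficients.
Rational functions generate holonomic modules, and the Fourier--Laplace
transformation preserves holonomicity [B]. By (\ref{lap}), the entries of $E$ are
holonomic.
\medskip

{\bf Definition 3.} Let $M(y)$ be a square matrix of complex polynomials in three
variables, $\det M\not\equiv0$. The {\it characteristic surface} of
$M(\partial_z)$ is the closure of $\{\det M=0\}$ in $\C P^3$. A {\it Green's
function} of $M(\partial_z)$ is any fundamental matrix of it on $\R^3$ whose
entries are holonomic tempered distributions.
\medskip

The main example is $M(y)=A(s,y)$, where $A$ is a homogeneous hyperbolic system,
$s\ne0$ and ${\rm Re}\,s\ge0$, with the {\it time-harmonic Green's function}
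$$G_s(z)=\int E(t,z)\,e^{-st}\,dt .$$
For imaginary $s$ this means the limit from the right half-plane, that is, the
outgoing Green's function. The limit exists because, by homogeneity, the pairing
of $E(t,\cdot)$ with a test function gains a factor $t^{-1}$ at infinity under
each differentiation in $t$.

These distributions are holonomic. Indeed, for ${\rm Re}\,s>0$ the Fourier
transform of $G_s$ is the rational function $A(s,i\eta)^{-1}$ without real poles.
If $L(z,\partial)$ annihilates an entry of $G_1$, then $L(sz,s^{-1}\partial)$
annihilates the same entry of $G_s$, and this persists in the limit.

\subsection{Quadratures}

\

{\bf Definition 4.} A germ of an analytic function of $x=(x_1,\dots,x_n)$ is {\it
expressible by quadratures} if it belongs to the last field of a tower
$$\C(x)=K_0\subset K_1\subset\dots\subset K_r,\qquad K_i=K_{i-1}(f_i),$$
of fields of meromorphic germs such that, for each $i$, either $f_i$ is algebraic
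over $K_{i-1}$, or all $\partial_jf_i$ lie in $K_{i-1}$, or all
$\partial_jf_i/f_i$ do.

A distribution on $\R^n$ is {\it expressible by quadratures} if there is a real
polynomial $F\not\equiv0$ such that in each component of $\{F\ne0\}$ the
distribution is an analytic function, some germ of which is expressible by
quadratures. If all these functions are algebraic, it is {\it piecewise
algebraic}. For a matrix, these conditions are imposed on all entries.
\medskip

This class includes all formulas built from algebraic and elementary functions,
error functions, exponential integrals and elliptic integrals of constant
modulus. Nothing is required of the terms concentrated on $\{F=0\}$.

\section{Periods and the Galois group of a distribution}

\subsection{Periods of plane sections}

Let $Y$ be as in \S\ 2, and let $p(y)=0$ be its irreducible affine equation. Take
$c\in H_1(C_x^\circ)$. The tube around $c$ in $H_x$ is a $2$-cycle in
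$(H_x\cap\C^3)\setminus Y$. The tube around this $2$-cycle is a $3$-cycle
$\Sigma_c$ in $\C^3\setminus(Y\cup H_x)$. For a rational function $h(y)$ with poles
only on $Y$ set
$$\RR_ch(x)=\int_{\Sigma_c}\frac{h(y)\,dy_1\wedge dy_2\wedge dy_3}{t+z\cdot y}.$$
This holomorphic germ is linear in $c$. Its analytic continuation along a path in
$U$ is obtained by transporting $c$.
\medskip

{\bf Lemma 3.} {\it For $\RR=\RR_c$ we have}
\begin{equation}\label{rad}
\begin{gathered}
\partial_{z_j}\RR h=\partial_t\RR(y_jh),\qquad
\RR(\partial_{y_j}h)=-z_j\partial_t\RR h,\\
\RR\Big(\sum_j\partial_{y_j}(y_jh)\Big)=\partial_t(t\,\RR h).
\end{gathered}
\end{equation}

The first identity follows by differentiation under the integral sign, and the
second from Stokes' formula. Since $\Sigma_c$ bounds in $\C^3\setminus Y$, we have
$t\RR h+\sum z_j\RR(y_jh)=0$. Together with the second identity this gives the
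third.
\medskip

{\bf Proposition 3.} {\it Suppose that $Y$ is neither ruled nor a Steiner
surface. Let $g=a/p$, where the polynomial $a$ is not divisible by $p$, and let
$k\ge0$. Then for all $x$ in a non-empty open subset of $U$ there are classes
$\delta,\delta'\in H_1(C_x^\circ)$ such that

a) the germs $\psi=\partial_t^k\RR_\delta g$ and
$\psi'=\partial_t^k\RR_{\delta'}g$ are linearly independent as functions of $t$,
for the given $z$;

b) there are an integer $N\ne0$ and two loops in $U$, along which $z$ is
constant, acting by
\begin{equation}\label{sl}
(\psi,\psi')\mapsto(\psi,\ \psi'+N\psi),\qquad
(\psi,\psi')\mapsto(\psi-N\psi',\ \psi').
\end{equation}}

{\it Proof.} Choose $x_0$ in \S\ 2.1 so that $a(y_0)\ne0$. By Proposition 1 there
is $\delta'\in\Delta$ with $N=\langle\delta,\delta'\rangle\ne0$. The loops realizing
$T_\delta$ and $T_{\delta'}$ give b), and they persist when the base point is moved
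slightly.

By the residue formula, $\RR_\delta g$ is a non-zero constant times the integral
over $\delta$ of the Gelfand--Leray form $a\,dy/(dp\wedge d(z\cdot y))$. The form
$dy/dp$ on $Y^\circ$ does not vanish at $y_0$. In Morse coordinates for
$z_0\cdot y$ we see that the integral tends to a non-zero multiple of $a(y_0)$ as
$t\to t_0$. Thus $\RR_\delta g\not\equiv0$, and the same holds for its
continuation $\RR_{\delta'}g$. For generic $z$ near $z_0$ both are non-zero as
functions of $t$. The first loop fixes one of them and moves the other, which
proves a) for $k=0$.

The transformations (\ref{sl}) act irreducibly on the span of these two
functions. Hence $\partial_t^k$ is either injective or zero on this span. In the
latter case $\RR_{\delta'}g$ would be a polynomial in $t$, and the first loop could
not move it.
\medskip

The group generated by (\ref{sl}) is Zariski dense in $SL_2(\C)$. In particular it
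is not {\it almost solvable}: it has no solvable subgroup of finite index.

\subsection{The Galois group}

Let $u$ be a holonomic tempered distribution on $\R^n$, $I$ its annihilator in
the Weyl algebra, and $\DD$ the ring of differential operators with rational
coefficients. Then $\DD/\DD I$ has finite dimension over $\C(x)$. Outside an
algebraic hypersurface in $\C^n$, the holomorphic solutions of the system $Lf=0$,
$L\in I$, form a local system of this dimension. Let $V$ be its fibre, ${\mathcal
F}$ the differential field generated by $V$ over $\C(x)$, and $\GG\subset GL(V)$ the
differential Galois group of ${\mathcal F}$.

We use the following standard facts of Picard--Vessiot theory (see [K], and
[PS], Chapters 1, 2 and Appendix D).

(i) The monodromy group is contained in $\GG$.

(ii) Any $\GG$-invariant subspace of $V$ is the full solution space of its
annihilator in $\DD$.

(iii) If the identity component $\GG^0$ is solvable, then all elements of $V$ are
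expressible by quadratures.

(iv) For a tower as in Definition 4, the groups
$\GG_i={\rm Gal}({\mathcal F}K_i/K_i)$ form a decreasing chain of algebraic
subgroups of $\GG_0=\GG$. Each $\GG_i$ either has finite index in $\GG_{i-1}$, or is
normal in it with commutative quotient.
\medskip

{\bf Proposition 4.} {\it If $u$ is expressible by quadratures, then $\GG^0$ is
solvable. Consequently all elements of $V$ are expressible by quadratures, and
the monodromy group of $V$ is almost solvable.}
\medskip

{\it Proof.} Let ${\mathcal N}$ be the term at which the derived series of $\GG^0$
stabilizes. It is connected, perfect and normal in $\GG$. By (iv) and induction it
lies in all groups $\GG_i$ of any tower. Hence it fixes every element of $V$ which
is expressible by quadratures.

Analytic continuation identifies the groups ${\mathcal N}$ at different base
points. Therefore the $\GG$-invariant subspace $V^{\mathcal N}$ contains
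continuations of all the analytic functions which represent $u$ in the components
of $\{F\ne0\}$.

Let an operator $L$ with polynomial coefficients annihilate $V^{\mathcal N}$. Then
$Lu$ is supported in $\{F=0\}$. A tempered distribution has finite order, so
$F^jL\in I$ for some $j$, and $L$ annihilates $V$. By (ii), $V^{\mathcal N}=V$. Thus
${\mathcal N}$ is trivial.

\section{The criterion of solvability by quadratures and the cases of elasticity
and crystal optics}

\subsection{Main theorems}

\

{\bf Theorem 1.} {\it Let $E$ be the fundamental solution of a homogeneous
hyperbolic system of order $\mu$ in $\R^4$.

a) If $E$ is expressible by quadratures, then every irreducible component of the
slowness surface is a plane, a cone or a quadric.

b) Conversely, if all components are of these types, then $E$ is expressible by
quadratures.

c) If all components are planes or quadrics and $\mu\le3$, then $E$ is piecewise
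algebraic.}
\medskip

{\bf Theorem 2.} {\it If a system $M(\partial_z)$ with constant complex
coefficients in $\R^3$ has a Green's function expressible by quadratures, then
every irreducible component of its characteristic surface is ruled or is a
Steiner surface.}
\medskip

Statements b), c) of Theorem 1 are proved in \S\ 5.3. For statement a) and
Theorem 2 see \S\ 6.
\medskip

{\bf Corollary 1.} {\it If the time-harmonic Green's function $G_s$ of a
homogeneous hyperbolic system is expressible by quadratures for some $s\ne0$,
then all components of the slowness surface are planes, cones or quadrics.}
\medskip

Indeed, the characteristic surface of $A(s,\partial_z)$ is obtained from $Z$ by a
complex homothety, after removing the plane $\tau=0$ if it is a component. It
remains to apply Theorem 2 and Lemma 2.
\medskip

{\bf Corollary 2.} {\it The same conclusion holds for every homogeneous
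hyperbolic system in $\R^4$ which satisfies Huygens' principle, in the sense that
$E$ is supported in an algebraic hypersurface.}
\medskip

{\bf Remarks.} 1. Theorem 1 depends on the dimension. In two space dimensions the
analogue of (\ref{hp}) is a finite sum of residues, so $E$ is always expressible
by quadratures. The determinant of a Hermitian $3\times3$ matrix is an
irreducible hyperbolic cubic in nine variables which is not a cone, and its
fundamental solution is supported on the boundary of the propagation cone [G].

2. Ruled surfaces other than cones and quadrics do occur in Theorem 2. The
operator $\partial_3-\partial_1\partial_2^2$ has the fundamental solution equal to
$\cos\big(z_2\sqrt{z_1/z_3}\big)/(2\pi\sqrt{z_1z_3})$ for $z_1,z_3>0$ and to zero
elsewhere. We do not claim that the condition of Theorem 2 is sufficient.

3. The theorems concern the Green's function as a whole. They do not exclude
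elementary formulas in a particular domain, such as a lacuna, or along an axis of
symmetry.

\subsection{Anisotropic media}

The equations of elastodynamics have the symbol $A=\rho\tau^2{\bf 1}-\Phi(\eta)$.
Here $\rho>0$, and the acoustic tensor $\Phi(\eta)$ is a symmetric $3\times3$ matrix
of quadratic forms, positive definite for real $\eta\ne0$. Put $P_0=\det A$.

Maxwell's equations in a medium with a constant, real, symmetric and positive
definite $6\times6$ constitutive matrix form a hyperbolic system of order one. Its
determinant is $\tau^2P_0$, where $P_0$ is the Fresnel quartic.
\medskip

{\bf Corollary 3.} {\it For any such elastic or electromagnetic medium the
following conditions are equivalent:

a) $E$ is expressible by quadratures;

b) $E$ is piecewise algebraic;

c) $P_0$ is a product of quadratic forms, so that the real surface
$P_0(1,\eta)=0$ consists of three (respectively, two) ellipsoids, not necessarily
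distinct.

If they fail, then $G_s$ is not expressible by quadratures for any $s\ne0$.}
\medskip

Indeed, in both cases $P_0(0,\eta)\ne0$ for real $\eta\ne0$. Hence the surface
$\{P_0=0\}$ contains no real projective lines. A hyperbolic plane or cone does
contain such lines, so only ellipsoids remain in Theorem 1 and Corollary 1.
\medskip

{\bf Example.} The Fresnel quartic of a biaxial crystal is irreducible. Thus
neither the time-dependent nor the time-harmonic Green's function of any biaxial
crystal is expressible by quadratures.

\subsection{The case of planes, cones and quadrics}

\

{\bf Lemma 4.} {\it Let $\alpha_x$ be a meromorphic $1$-form on a fixed compact
Riemann surface, depending algebraically on the parameter $x$. Then its integrals
over locally constant cycles are expressible by quadratures. If the genus is
zero, they are algebraic.}
\medskip

{\it Proof.} Let $K$ be a finite extension of $\C(x)$ over which the form and all
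its poles are defined. Write $\alpha_x=\beta+\sum r_i\beta_i$, where $r_i\in K$, the
forms $\beta,\beta_i$ are defined over $K$, $\beta$ has no residues, and $\beta_i$ has
two simple poles with residues $1$ and $-1$.

Modulo exact forms, a form without residues is a $K$-linear combination of forms
independent of $x$. Hence its periods lie in $K$. This applies to $\beta$ and to
all $\partial\beta_i/\partial x_j$, so the periods of $\beta_i$ have all their first
derivatives in $K$. In genus zero every period is a combination of residues.
\medskip

{\it Proof of Theorem 1b), c).} Let $x$ be generic, $Z_x=Z\cap H_x$, and let $Z'_x$
be the smooth part of this reduced curve. Consider the exact sequence with
rational coefficients
$$H_1(Z'_x)\to H_2(H_x\setminus Z_x)\to H_2(H_x\setminus{\rm Sing}\,Z_x)\to
H_0(Z'_x).$$
Its third group is generated by a line, which has a non-zero intersection index
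with $Z_x$. So the last arrow is injective, and the first one, the tube map, is
surjective.

Therefore we may take residues twice in (\ref{hp}). We obtain a sum of periods of
rational $1$-forms on the components of $Z_x$, and these forms depend rationally
on $x$. Each component is a line, a conic or a plane section of a fixed cone.
Hence it is birational to a curve independent of $x$, by a map depending
algebraically on $x$.

By Lemma 4, all derivatives of $E_P$ of order $>m-4$ are expressible by
quadratures. So are $E_P$ itself and the entries of $E$. In case c) all the curves
are rational, these derivatives are algebraic, and $m-\mu>m-4$.

\section{Proof of Theorems 1\lowercase{a)}, 2}

If an irreducible polynomial $p$ divides the determinant of a polynomial matrix,
then some entry of the inverse matrix has a pole along $\{p=0\}$. Multiplying this
entry by a polynomial, we get a fraction with denominator $p$ and numerator not
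divisible by $p$. This multiplication amounts to applying an operator with
constant coefficients to an entry of the fundamental matrix. It preserves both
holonomicity and expressibility by quadratures.

In both proofs we suppose that a component $Y=\{p=0\}$ is neither ruled nor a
Steiner surface, and obtain a contradiction. For Theorem 1a) this suffices by
Lemma 2.

\subsection{The time-dependent problem}

We have a homogeneous holonomic distribution $u$ on $\R^4$, expressible by
quadratures, whose Laplace transform is a homogeneous fraction $R$ as above.
Multiplying by a power of $\tau$, we may assume that $r=\deg R\ge-3$. Let $I$ and
$V$ be as in \S\ 4.2.

For a homogeneous rational function $Q(\xi)$ of degree $k\ge-3$ with poles only on
$Y$, set
$$\Pi_cQ=\partial_t^{\,k+3}\,\RR_c\big(Q(1,\cdot)\big).$$
For each of the four pairs of dual coordinates $x_j,\xi_j$ we have
\begin{equation}\label{pi}
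\Pi_c(\xi_jQ)=\partial_{x_j}\Pi_cQ\quad(k\ge-3),\qquad
\Pi_c(\partial_{\xi_j}Q)=-x_j\,\Pi_cQ\quad(k\ge-2).
\end{equation}
These formulas are immediate from the definition and (\ref{rad}), except for the
one with $\partial_\tau$. To check it, put $h=Q(1,\cdot)$. Euler's identity gives
$(\partial_\tau Q)(1,y)=(k+3)h-\sum\partial_{y_j}(y_jh)$, and so
$$\Pi_c(\partial_\tau Q)=(k+3)\,\partial_t^{k+2}\RR_ch-\partial_t^{k+3}(t\,\RR_ch)
=-t\,\partial_t^{k+3}\RR_ch .$$

{\bf Lemma 5.} {\it For any $L\in I$ and any $c$, the function $L\,\Pi_cR$ is a
polynomial.}
\medskip

{\it Proof.} Since $u$ is homogeneous, we may assume that
$L=\sum c_{\alpha\beta}\,x^\alpha\partial^\beta$, where $|\beta|-|\alpha|$ has the same
value $w$ in all terms. The equation $Lu=0$ means that
$$\sum c_{\alpha\beta}\,(-\partial_\xi)^\alpha(\xi^\beta R)=0 .$$
If $w\ge0$, all the functions met in computing the left-hand side have degree at
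least $r$. Then (\ref{pi}) applies at every step and gives $L\,\Pi_cR=0$. For any
$w$, this argument applies to all the operators $\partial^\gamma L$ with
$|\gamma|\ge-w$, which proves the lemma.
\medskip

A polynomial is single-valued. Hence the increment of $\Pi_cR$ along any loop in
$U$ is annihilated by the whole of $I$.

Apply Proposition 3 to $g=R(1,\cdot)$ and $k=r+3$, choosing the base point where
the local system $V$ is defined. By (\ref{sl}), each of the functions
$\psi=\Pi_\delta R$ and $\psi'=\Pi_{\delta'}R$ is a non-zero multiple of an increment
of the other. Thus both belong to $V$. After a small perturbation, the two loops
avoid the hypersurface outside which $V$ is defined. They generate a subgroup of
the monodromy group of $V$ which acts on the plane spanned by $\psi,\psi'$ according
to (\ref{sl}). So this monodromy group is not almost solvable, contrary to
Proposition 4. Theorem 1 is proved.

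\subsection{The stationary problem}

We need a lemma on ordinary equations. Identify the Weyl algebras in the
variables $\omega$ and $t$ by the Laplace substitution
\begin{equation}\label{sub}
\omega\mapsto\partial_t,\qquad\partial_\omega\mapsto-t .
\end{equation}
Let a holonomic module on the $t$-line have only regular singularities, including
the one at infinity. Then the corresponding module on the $\omega$-line is
non-singular on $\C^*$ and regular at $0$, and at infinity it is formally a direct
sum of regular modules multiplied by exponentials $e^{b\omega}$, $b\in\C$ (see [M],
or [Sa], Chapter V, \S\ 2).
\medskip

{\bf Lemma 6.} {\it Let $\Lambda(\omega,\partial_\omega)\ne0$ be an operator with
polynomial coefficients, all of whose solutions are expressible by quadratures.
Suppose that a germ $\varphi(t)$ satisfies a Fuchsian equation and is annihilated
by the image of $\Lambda$ under (\ref{sub}). Then the monodromy group of $\varphi$ is
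solvable.}
\medskip

{\it Proof.} Let ${\mathcal Q}$ be a simple subquotient of the regular holonomic
module generated by $\varphi$. It suffices to prove that ${\mathcal Q}$ has rank at
most one, since then the monodromy is triangular. Let $\hat{\mathcal Q}$ be the
corresponding module on the $\omega$-line. If it is supported at $0$, then
${\mathcal Q}$ is generated by an element annihilated by $\partial_t$, and we are
done.

Otherwise $\hat{\mathcal Q}$ embeds into its localization on $\C^*$. This
localization is an irreducible first order system with coefficients in
$\C[\omega^{\pm1}]$. Over $\C(\omega)$ it is a subquotient of the module defined by
$\Lambda$, so the identity component of its Galois group is solvable. The fixed
field of this component is a finite extension of $\C(\omega)$ unramified over
$\C^*$. Hence it equals $\C(w)$, where $w^n=\omega$.

By the Lie--Kolchin theorem the system has a non-zero solution $f\,v(w)$, where
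$f'/f\in\C(w)$ and $v$ is a vector of Laurent polynomials without common zeros in
$\C^*$. The function $f$ has neither zeros nor singularities over $\C^*$. Therefore
$f=\omega^\beta e^{q(w)}$ with a Laurent polynomial $q$. The behaviour of the system
at $0$ and $\infty$ forces $q=b\omega+{\rm const}$.

Write $v=\sum_{j=0}^{n-1}w^jv_j(\omega)$. The powers $1,w,\dots,w^{n-1}$ are
independent over $\C(\omega)$, so each term $f\,w^jv_j$ is a solution. A non-zero term
defines a subsystem of rank one, and by irreducibility the whole system has rank
one. Thus the simple module $\hat{\mathcal Q}$ has a generator annihilated by an
operator $\omega\partial_\omega-b_1\omega-b_2$ with constant $b_1,b_2$. The substitution
(\ref{sub}) turns this operator into one of order one, and the lemma follows.
\medskip

{\it Proof of Theorem 2.} We have a holonomic distribution $u$ on $\R^3$,
expressible by quadratures, whose Fourier transform equals $g(i\eta)$ on a
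non-empty open set. Here $g=a/p$ and $p$ does not divide $a$. Let $I$ and $V$ be as
in \S\ 4.2. The substitution $z_j\mapsto-\partial_{y_j}$, $\partial_{z_j}\mapsto y_j$
turns every operator of $I$ into an operator annihilating $g$.

Put $\theta=\sum z_j\partial_{z_j}$. Take the linear relation of lowest order
between the classes of $1,\theta,\theta^2,\dots$ in $\DD/\DD I$. Multiplying it by a
polynomial, we obtain
$$\sum_{k=0}^{d}b_k(z)\,\theta^k\in I,\qquad b_d\not\equiv0 .$$
Our substitution sends $\theta$ to $-\sum\partial_{y_j}y_j$. By the last two
identities of (\ref{rad}), for any cycle $c$
\begin{equation}\label{ode}
\sum_{k=0}^{d}b_k(z\,\partial_t)\,(-\partial_t\,t)^k\ \RR_cg=0 .
\end{equation}
For fixed $z$, the operator in (\ref{ode}) is the image under (\ref{sub}) of
$$\Lambda_z=\sum_{k=0}^{d}b_k(\omega z)\,(\omega\partial_\omega)^k .$$

If $f\in V$, then $\Lambda_z$ annihilates the function $\omega\mapsto f(\omega z)$. For
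generic $z$ these are all the solutions of $\Lambda_z$. Indeed, by the minimality of
$d$, the functionals $f\mapsto(\theta^kf)(z)$, $k<d$, are independent on $V$.

By Proposition 4, a basis of $V$ lies in a tower as in Definition 4. Choose $z$ so
that the generators of this tower are holomorphic at $z$, and so that the finitely
many denominators occurring in their defining relations and in the expressions
for the basis do not vanish there. Restricting these relations to the line
$\omega\mapsto\omega z$ gives a tower in one variable. Hence all solutions of
$\Lambda_z$ are expressible by quadratures.

These conditions on $z$ hold on a dense open set. We can therefore satisfy them at
a point $x=(t,z)$ given by Proposition 3 with $k=0$. The function
$\varphi(t)=\RR_\delta g(t,z)$ is a period of an algebraic family of curves, so it
satisfies a Fuchsian equation by the regularity of the Gauss--Manin connection
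[D 70]. By (\ref{ode}) and Lemma 6 its monodromy group is solvable. On the other
hand, the span of its branches contains the two independent functions
$\psi=\varphi$ and $\psi'$, on which two loops in the $t$-line act by (\ref{sl}). This
contradiction proves Theorem 2.

\end{document}
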